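# Cosmological correlators across an arbitrary reheating era: all triangle shapes, universality and optimal bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the tree-level correlators of a massless spectator scalar with curvature coupling $\xi>0$ and a cubic self-interaction, from inflation through reheating into the radiation era. The reheating equation of state $w$ is an arbitrary function of time. The non-conformal bispectrum was previously obtained in the squeezed limit for constant $w$. We give it exactly for every triangle, and as an explicit convergent series when $w$ is piecewise constant. For modes far outside the horizon at the end of reheating, we show that late-time tree correlators of every multiplicity become those of a classical field, and that reheating enters at leading order through a single coefficient. We then bound this coefficient optimally. For any history with $-1/3\le w\le1$, the power exceeds its instantaneous-reheating value by at most a constant times $(T_{\rm ins}/T_{\rm reh})^{(4\sqrt{6\xi}-2\Delta)/3}$, where $\Delta=\frac32-{\rm Re}\sqrt{9/4-12\xi}$. Kination attains this exponent. For $\xi<1/6$ the power is monotonic in $w$. We also find that conformal coupling does not shield the superhorizon bispectrum from reheating.

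## I. INTRODUCTION

Primordial correlators are usually evaluated at the end of inflation [1,2]. This suffices for a conserved curvature perturbation. A spectator field has no such protection, since its curvature-induced mass changes with the equation of state and its self-interaction continues to act.

The inflationary part of the problem is well understood. The three-point function of a massive field is a triple Bessel integral whose squeezed limit records the mass [3–5]. The linear evolution after inflation is also known in specific backgrounds. A non-minimally coupled field becomes tachyonic during kination [6,7], and its spectrum for constant $w$ was computed in Ref. [8].

Prakash and Maity [9] recently joined these two stages by extending the in-in contour through a constant-$w$ reheating phase. For non-conformal coupling they obtained the squeezed bispectrum and found a tachyonic enhancement. For conformal coupling they concluded that superhorizon correlators are insensitive to reheating at leading order. They left open the dependence on the full triangle for general $\xi$.

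Here we solve that problem without assuming constant $w$. We also determine how much information about reheating survives on large scales, in correlators of any multiplicity, and how large the enhancement can be.

Several of our tools come from earlier work. The separation of inflationary momentum dependence from superhorizon evolution is the idea behind the factorization argument of Ref. [10]. Classical and quantum vertices are distinguished as in Ref. [11]; see also Refs. [12,13]. One of our bounds adapts the norm estimates for parametric oscillators of Visser and Boonserm [14].

The plan is the following.

- Section II sets up the background and the in-in integral.
- Section III treats conformal coupling.
- Section IV treats general $\xi$. Its main results are the bounds (27) and (29), the exact bispectrum (30), and the universal limits (37) and (40).
- Section V discusses the implications. Three appendices contain the de Sitter integral and the error estimates.

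## II. PHYSICAL SETUP AND THEORETICAL FRAMEWORK

### A. Background Evolution

We take $ds^2=a^2(-d\eta^2+d\vec x^2)$, with exact de Sitter expansion until $\eta_{\rm inf}$. In units $H_{\rm inf}=a_{\rm inf}=1$, we have $\eta_{\rm inf}=-1$ and $k_{\rm inf}=1$. With $N=\ln a$,

$$
\epsilon=-\frac{d\ln H}{dN}=\frac32(1+w),\qquad R=6(2-\epsilon)H^2 . \tag{1}
$$

A *history* is any piecewise continuous function $\epsilon(N)$ on $0\le N\le N_{\rm reh}$, with $H$ continuous and $\epsilon=2$ for $N>N_{\rm reh}$. Coherent oscillations of the inflaton are included. We define

$$
L=\ln\frac{H_{\rm inf}}{H_{\rm reh}}=2\ln\frac{T_{\rm ins}}{T_{\rm reh}},\qquad k_{\rm reh}=a_{\rm reh}H_{\rm reh}=e^{N_{\rm reh}-L}. \tag{2}
$$

Here $T_{\rm ins}$ is the temperature for instantaneous reheating, and the number of relativistic species is held fixed. In the radiation era we use the shifted conformal time $\tau=1/(aH)\propto a$ and write $\theta=a_{\rm reh}/a$.

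### B. Field Dynamics

As in Ref. [9], the action is

$$
S=-\int d^4x\sqrt{|g|}\left[\frac12(\partial\phi)^2+\frac12\xi R\phi^2+\frac{g}{3!}\phi^3\right]. \tag{3}
$$

The Bunch–Davies mode functions obey

$$
\partial_N^2f_k+(3-\epsilon)\,\partial_Nf_k+\left[6\xi(2-\epsilon)+\frac{k^2}{a^2H^2}\right]f_k=0 , \tag{4}
$$

and the power spectrum is $P(k)=|f_k|^2$. We split the Wightman function into real functions $F$ and $G$,

$$
W_k(\eta,\eta')=f_k(\eta)f_k^*(\eta')=F_k-\frac i2G_k . \tag{5}
$$

For $\eta>\eta'$, $G_k$ is the retarded Green function.

### C. Bispectrum Dynamics

Removing the factor $(2\pi)^3\delta^3(\vec k_1+\vec k_2+\vec k_3)$, the tree-level bispectrum is [2,9]

$$
B=2g\,{\rm Im}\int_{-\infty(1-i0)}^{\eta}d\eta'\,a^4(\eta')\,W_{k_1}W_{k_2}W_{k_3}. \tag{6}
$$

At real times,

$$
2\,{\rm Im}(W_1W_2W_3)=-\sum_{\rm cyc}G_1F_2F_3+\frac14G_1G_2G_3 . \tag{7}
$$

The first term is the classical vertex and the second is the quantum vertex. We write $k_T=k_1+k_2+k_3$.

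## III. CONFORMAL COUPLING AND A FINITE DURATION OF REHEATING

For $\xi=1/6$, every history has $f_k=e^{-ik\eta}/(a\sqrt{2k})$, and the expansion appears only as a time-dependent coupling [15]. Equation (6) becomes

$$
B=-\frac{g}{4k_1k_2k_3a^3}\left\{\Big[\frac\pi2-{\rm Si}(k_T)\Big]\cos k_T\eta-{\rm Ci}(k_T)\sin k_T\eta+\int_{-1}^{\eta}d\eta'\,a(\eta')\sin k_T(\eta-\eta')\right\}. \tag{8}
$$

The first two terms come from inflation and tend to $\pi/2$ at long wavelength. The integral equals $k_T\Psi$, where $\Psi=\int_{-1}^\eta a(\eta')(\eta-\eta')d\eta'$, with relative error at most $k_T^2(\eta+1)^2/6$. Keeping the leading term from each era gives

$$
B\simeq-\frac{\pi g}{8k_1k_2k_3a^3}-\frac{g\,\mathcal C}{H^2}\sum_{\rm cyc}P(k_2)P(k_3),\qquad \mathcal C=aH^2\Psi . \tag{9}
$$

The post-inflationary term has the local shape.

To evaluate $\mathcal C$, assume $\epsilon>0$ and label earlier times by $y=\ln(H_{\rm earlier}/H)$. Then $|dt|=e^{-y}dy/(\epsilon H)$, and

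$$
\mathcal C=\int_0^{\ln(H_{\rm inf}/H)}\!dy_1\int_0^{y_1}\!dy_2\,\frac{e^{-y_1-y_2}}{\epsilon(y_1)\epsilon(y_2)}\exp\int_0^{y_2}\frac{dy}{\epsilon(y)} . \tag{10}
$$

This decreases whenever $\epsilon$ is increased. For a long phase of constant $w\ge0$ it tends to $2/[3(1+w)(2+3w)]$. Evaluating it at $\epsilon=3$ and $\epsilon=3/2$ shows that every history with $0\le w\le1$ satisfies

$$
\frac1{15}-\frac{H}{6H_{\rm inf}}\le\mathcal C\le\frac13 . \tag{11}
$$

The ratio of the two terms in Eq. (9) is

$$
\frac{B_{\rm post}}{B_{\rm inf}}=\frac{2\mathcal C}{\pi}\,\frac{k_T}{aH}\,\frac{H_{\rm inf}}{H}. \tag{12}
$$

The limit $k_T\to0$ at fixed time therefore leaves only the inflationary term, as found in Ref. [9]. That limit does not describe the whole superhorizon range. For $H/H_{\rm inf}\ll k_T/aH\ll1$, the $w$-dependent term dominates.

This range can contain CMB scales. Take $k_T=0.15\,{\rm Mpc}^{-1}$, together with the values $H_{\rm inf}=10^{-5}M_{\rm pl}$, $g_*=106.7$ and $k_{\rm reh}=1.67\times10^7(T_{\rm reh}/{\rm GeV})\,{\rm Mpc}^{-1}$ used in Ref. [9]. At the end of reheating, Eq. (12) gives about $10^{23}\,\mathcal C\,({\rm GeV}/T_{\rm reh})^3$. This exceeds one for $T_{\rm reh}\lesssim2\times10^7$ GeV.

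In the radiation era, $\Psi''=a$ implies $\mathcal C=1/6+O(\theta^2)$. The local term stays dominant, while its dependence on reheating fades.

## IV. BEYOND CONFORMAL COUPLING

### A. Field Dynamics

For $\xi>0$ we define

$$
\nu=\sqrt{\tfrac94-12\xi},\qquad \Delta_\pm=\tfrac32\pm\nu,\qquad \rho={\rm Re}\,\nu,\qquad \Delta=\tfrac32-\rho . \tag{13}
$$

The field is light for $\xi<3/16$. It is heavy for $\xi>3/16$, where $\nu=i\mu$.

In this section we exclude $\nu=0,\frac12,1,\frac76$, where individual terms below have poles. The exact bispectrum (30) extends to these four values as a limit, because the integral (6) is continuous in $\xi$. The symbol $C$ denotes constants that may depend on $\xi$ and on the history, but not on the momenta.

During inflation, with $x=-\eta$, the mode function is $f_k=\pi^{-1/2}e^{-i\pi/4}x^{3/2}K_\nu(-ikx)$. The series for $K_\nu$ gives

$$
f_k=\sum_{s=\pm}c_su_s,\qquad f_k^*=\sum_{s=\pm}\tilde c_su_s,\qquad u_s=x^{\Delta_s}\,{}_0F_1\!\left(;1+s\nu;-\tfrac14k^2x^2\right), \tag{14}
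$$

$$
c_s=\frac{e^{-i\pi/4}\Gamma(-s\nu)}{2\sqrt\pi}\Big(\frac{-ik}{2}\Big)^{s\nu},\qquad \tilde c_s=\frac{e^{i\pi/4}\Gamma(-s\nu)}{2\sqrt\pi}\Big(\frac{ik}{2}\Big)^{s\nu}. \tag{15}
$$

We continue $u_\pm$ past inflation as solutions of Eq. (4). Their initial data and the equation are entire in $k^2$. Hence **$u_\pm$ are entire in $k^2$ at all times and for every history**, and all non-analytic dependence on $k$ lies in Eq. (15). We denote their values at $k=0$ by $U_\pm$.

Using $\Gamma(\nu)\Gamma(-\nu)=-\pi/(\nu\sin\pi\nu)$, we find

$$
F_k=\sum_{s,s'}p_{ss'}u_s(\eta)u_{s'}(\eta'),\qquad G_k=\frac{u_-(\eta)u_+(\eta')-u_+(\eta)u_-(\eta')}{2\nu}, \tag{16}
$$

$$
p_{ss}=\frac{\Gamma(-s\nu)^2}{4\pi}\Big(\frac k2\Big)^{2s\nu},\qquad p_{+-}=p_{-+}=-\frac{\cot\pi\nu}{4\nu}. \tag{17}
$$

### B. Matching across the Phases

Consider a phase of constant $\epsilon$ that starts at $(a_*,H_*)$. Two solutions of Eq. (4), labelled by $\alpha=\pm$, are

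$$
v_\alpha=\Big(\frac a{a_*}\Big)^{\lambda_\alpha}{}_0F_1\!\left(;1+\alpha\nu_2;-\tfrac14k^2\tilde\eta^2\right),\qquad
\lambda_\pm=\frac{\epsilon-3\pm\sqrt{(3-\epsilon)^2-24\xi(2-\epsilon)}}2 . \tag{18}
$$

Here $\tilde\eta=1/[(\epsilon-1)aH]$, and $\nu_2=(\lambda_+-\lambda_-)/[2(\epsilon-1)]$ is the reheating Bessel index of Refs. [8,9]. Continuity of the field and its derivative gives

$$
u_s=\sum_\alpha b_{s\alpha}v_\alpha,\qquad b_{s\alpha}=\alpha\,\frac{v_{-\alpha}\partial_Nu_s-u_s\partial_Nv_{-\alpha}}{\lambda_+-\lambda_-}\bigg|_{a_*}. \tag{19}
$$

Degenerate values of the parameters are understood as limits.

In the radiation era, for any preceding history,

$$
u_s=Z_s(k)\,j(k\tau)+Y_s(k)\,\theta\cos k\tau,\qquad j(z)=\frac{\sin z}{z}, \tag{20}
$$

with $Z_s(k)$ and $Y_s(k)$ entire in $k^2$. We write $Z_s=Z_s(0)=(U_s+\partial_NU_s)|_{N_{\rm reh}}$. For $k\le1$ we have $|Z_s(k)-Z_s|\le Ck^2$ and $k^2|j(k\tau)|\le1/\tau$. Therefore

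$$
|u_s-Z_s\,j(k\tau)|\le C\theta\qquad\text{for all }\tau\ge\tau_{\rm reh}. \tag{21}
$$

We call $Z\equiv Z_-$ the *transfer coefficient*. Instantaneous reheating gives $Z=1-\Delta_-$. A single phase of constant $w$ gives

$$
Z=\sum_{\alpha=\pm}\frac{-\alpha(\Delta_-+\lambda_{-\alpha})(1+\lambda_\alpha)}{\lambda_+-\lambda_-}\,e^{\lambda_\alpha N_{\rm reh}} . \tag{22}
$$

### C. Two Point Function

Equations (16) and (21) give $P=P_*(k)\,j^2(k\tau)+O(\theta k^{-2\rho})$, where $P_*=\sum p_{ss'}Z_sZ_{s'}$ is the frozen spectrum. For a heavy field $Z_+=Z^*$, and the two regimes are

$$
P_*=\begin{cases}\dfrac{\Gamma(\nu)^2}{4\pi}Z^2\Big(\dfrac2k\Big)^{2\nu}+O(1),&\xi<3/16,\\[3mm]
\dfrac{|Z|^2}{2\mu\sinh\pi\mu}\Big[\cosh\pi\mu+\cos\Big(2\mu\ln\dfrac k2+\vartheta\Big)\Big],&\xi>3/16,\end{cases} \tag{23}
$$

where $\vartheta=2\arg[\Gamma(-i\mu)Z^*]$. In the heavy case $Z\neq0$, since $U_+$ and $U_-$ are linearly independent. Reheating changes the amplitude and phase of the oscillation, but its relative depth is always $1/\cosh\pi\mu$.

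Different histories must be compared at the same observed wavenumber. From Eq. (23), $k^3P_*\propto|Z|^2(k/k_{\rm inf})^{2\Delta}$, after averaging over the oscillation in the heavy case. Entropy conservation gives $k_{\rm reh}\propto T_{\rm reh}$ in present-day units. By Eq. (2), $k_{\rm inf}$ is then $e^{L/2-N_{\rm reh}}$ times its value for instantaneous reheating. At fixed $k$ and $H_{\rm inf}$, the enhancement relative to instantaneous reheating is thus

$$
\mathcal R=\left|\frac{Z}{1-\Delta_-}\right|^2e^{\Delta(2N_{\rm reh}-L)} . \tag{24}
$$

### D. The Largest Possible Enhancement

We now bound $\mathcal R$ over all histories. Set $U=U_-$ and $\kappa=\sqrt{6\xi}$. At the end of inflation, $U=1$ and $\partial_NU=-\Delta_-$.

**Below the conformal value, $0<\xi<1/6$.** Assume $\epsilon>0$ and use $h=\ln(H_{\rm inf}/H)\in[0,L]$ as the clock. Introduce

$$
\beta=a^{\Delta}(\partial_N+\Delta_-)U,\qquad \gamma=a^{\Delta}(\partial_N+\Delta_+)U .
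$$

Since $\Delta_++\Delta_-=3$ and $\Delta_+\Delta_-=12\xi$, Eq. (4) at $k=0$ becomes

$$
\frac{d\gamma}{dh}=\frac{(6\xi-\Delta_-)\gamma+(\Delta_+-6\xi)\beta}{2\nu},\qquad
\frac{d\beta}{dh}=\frac{d\gamma}{dh}-\frac{2\nu}{\epsilon}\beta , \tag{25}
$$

with $\gamma(0)=2\nu$ and $\beta(0)=0$. At $h=L$,

$$
a^\Delta Z=\frac{(1-\Delta_-)\gamma+(\Delta_+-1)\beta}{2\nu}.
$$

In this range $\Delta_+>2$, so $0<\Delta_-<6\xi<1<\Delta_+$. Both off-diagonal coefficients in Eq. (25) are therefore positive. Such a system maps non-negative data and sources to non-negative solutions, as one sees by removing the diagonal terms with integrating factors and iterating. In particular, $\beta\ge0$ and $Z>0$.

Take two histories with the same $L$ and with $\epsilon_1(h)\ge\epsilon_2(h)$. The difference of their solutions starts at zero. It solves the system for $\epsilon_1$, with the extra source $2\nu(\epsilon_2^{-1}-\epsilon_1^{-1})\beta_2\ge0$ in the second equation. The difference is thus non-negative, and Eq. (24) gives $\mathcal R_1\ge\mathcal R_2$.

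We conclude that **at fixed $T_{\rm reh}$, the power increases with $w(H)$ pointwise.** If $w_1\le w\le w_2$, the constant histories $w_1$ and $w_2$ are the exact minimizer and maximizer.

The history $w\equiv1/3$ has $\mathcal R=1$. Hence no history with $w\le1/3$ raises the power, even though the rescaled field $a\phi$ is tachyonic for $w<1/3$ [8].

**Above the conformal value, $\xi>1/6$.** Let $\omega=\sqrt{6\xi-1}$ and $\mathbf y=(U+\partial_NU,\ \omega U)^T$. Equation (4) at $k=0$ reads

$$
\partial_N\mathbf y=\left[\frac{\epsilon-3}{2}(1+\omega J)+\frac{\epsilon-1}{2}S\right]\mathbf y,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad S=\begin{pmatrix}1&\omega\\\omega&-1\end{pmatrix}. \tag{26}
$$

The matrix $J$ is antisymmetric, and $S$ is symmetric with eigenvalues $\pm\kappa$. Every solution therefore obeys

$$
\partial_N\ln|\mathbf y|^2\le\epsilon-3+\kappa|\epsilon-1|.
$$

The real propagator $\Phi$ from $N=0$ to $N_{\rm reh}$ satisfies $\|\Phi\|^2\le e^{L-3N_{\rm reh}+\kappa V}$. Here $V=\int_0^{N_{\rm reh}}|\epsilon-1|\,dN$ is the total variation of $\ln(aH)$ during reheating.

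Since $Z$ is the first component of $\Phi\mathbf y_0$, with $\mathbf y_0=(1-\Delta_-,\omega)^T$, we have

$$
|Z|^2=\ell^T\,{\rm Re}(\mathbf y_0\mathbf y_0^\dagger)\,\ell,\qquad \ell=\Phi^Te_1 .
$$

For a light field the matrix in this expression has rank one. For a heavy field its diagonal entries are $2\omega^2$ and $\omega^2$, and its off-diagonal entry is $-\omega/2$. Calling its largest eigenvalue $A_\xi$, we obtain for **every** history

$$
\boxed{\;|Z|^2\le A_\xi\,e^{L-3N_{\rm reh}+\kappa V}\;}\qquad
A_\xi=\begin{cases}(1-\Delta_-)^2+\omega^2,&\xi<3/16,\\ \omega(3\omega+\kappa)/2,&\xi>3/16.\end{cases} \tag{27}
$$

This bound is optimal, including its constant. To see this, take $N_1$ e-folds with $w=-1/3$, then $N_k$ e-folds with $w=1$, then $N_2$ e-folds with $w=-1/3$. By Eq. (26),

$$
\ell=e^{-N_1-N_2}\,e^{\omega N_1J}\,e^{N_kS}\,e^{\omega N_2J}\,e_1 .
$$

Choose $N_2$ so that the rightmost rotation takes $e_1$ to the growing eigenvector of $S$. Choose $N_1$ so that the other rotation takes this vector to the top eigenvector of ${\rm Re}(\mathbf y_0\mathbf y_0^\dagger)$. Then $|Z|^2=A_\xi e^{-2(N_1+N_2)+2\kappa N_k}$. This history has $L-3N_{\rm reh}=-2(N_1+N_2)$ and $V=2N_k$, so equality holds in Eq. (27) for every $N_k$.

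**A bound in terms of the reheating temperature.** For kination, $\lambda_\pm=\pm\kappa$ and $N_{\rm reh}=L/3$. Equation (22) gives

$$
Z=\frac{(1+\kappa)(\kappa-\Delta_-)e^{\kappa L/3}+(1-\kappa)(\kappa+\Delta_-)e^{-\kappa L/3}}{2\kappa}. \tag{28}
$$

Now consider any history with $-1/3\le w\le1$.

- For $\xi<1/6$, monotonicity bounds $\mathcal R$ by its kination value. Both terms in Eq. (28) are positive, so that expression is at most $(1-\Delta_-)e^{\kappa L/3}$.
- For $\xi>1/6$, we have $V=L-N_{\rm reh}$ and $N_{\rm reh}\ge L/3$. Equations (24) and (27) give the exponent $(1+\kappa-\Delta)L-(3+\kappa-2\Delta)N_{\rm reh}$, which is at most $(2\kappa-\Delta)L/3$.

In both cases,

$$
\boxed{\;\mathcal R\le D_\xi\left(\frac{T_{\rm ins}}{T_{\rm reh}}\right)^{(4\sqrt{6\xi}-2\Delta)/3}\;} \tag{29}
$$

with $D_\xi=1$ for $\xi<1/6$ and $D_\xi=A_\xi/|1-\Delta_-|^2$ for $\xi>1/6$. These constants do not depend on the history. The growing term of Eq. (28) vanishes only at $\xi=1/6$, so kination attains the exponent.

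### E. Three Point Function for Arbitrary Triangles

We insert Eq. (14) into Eq. (6). The inflationary integral can be written as an integral over all of de Sitter space, minus the part beyond $\eta_{\rm inf}$. Appendix A carries this out and gives, for all momenta, all histories and all $\eta\ge\eta_{\rm inf}$,

$$
\boxed{\;B=2g\,{\rm Im}\left\{f_{k_1}f_{k_2}f_{k_3}\left[\frac{I_\nu}{\pi^{3/2}}+\sum_{s_1,s_2,s_3}\tilde c_{s_1}(k_1)\tilde c_{s_2}(k_2)\tilde c_{s_3}(k_3)\,M_{s_1s_2s_3}\right]\right\}\;} \tag{30}
$$

The external mode functions are evaluated at $\eta$. The real function $I_\nu(k_1,k_2,k_3)$ is the analytically continued triple-$K$ integral [5], and it does not depend on reheating. Equation (A2) gives a series for it that converges geometrically on every triangle. The remaining coefficients are

$$
M_{s_1s_2s_3}=\int_{-1}^\eta d\eta'\,a^4\prod_{j=1}^3u_{s_j}(k_j,\eta')-\sum_{n\ge0}\frac{d_n(s_1\nu,s_2\nu,s_3\nu)}{\frac32+(s_1+s_2+s_3)\nu+2n}, \tag{31}
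$$

$$
d_n(m_1,m_2,m_3)=\Big(\!-\frac14\Big)^n\sum_{n_1+n_2+n_3=n}\ \prod_{j=1}^3\frac{k_j^{2n_j}}{n_j!\,(1+m_j)_{n_j}} . \tag{32}
$$

They are entire in $k_1^2,k_2^2,k_3^2$.

In a phase of constant $\epsilon$ we have $a^4d\eta=(a_*^3/H_*)(a/a_*)^{3+\epsilon}dN$. The product of the three series (18) converges uniformly over the phase and can be integrated term by term. The phase contributes

$$
\frac{a_*^3}{H_*}\sum_{\alpha_1,\alpha_2,\alpha_3}\prod_{j=1}^3b_{s_j\alpha_j}(k_j)\sum_{n\ge0}d_n(\alpha_1\nu_2,\alpha_2\nu_2,\alpha_3\nu_2)\,\tilde\eta_*^{2n}\,\frac{(a/a_*)^{\Lambda_n}-1}{\Lambda_n} \tag{33}
$$

to $M_{s_1s_2s_3}$, where $\Lambda_n=3+\epsilon+\sum_j\lambda_{\alpha_j}+2n(\epsilon-1)$. The radiation era is the case $\epsilon=2$. Equations (30)–(33) thus solve the model of Ref. [9] for every triangle, inside and outside the horizon.

**The superhorizon limit.** At zero momentum, $M_{s_1s_2s_3}$ depends only on the number $m$ of plus signs. We call it $M_m$. For piecewise constant $w$ it is elementary, since only the $n=0$ terms survive. Define

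$$
\Pi_s(k)=\sum_rp_{rs}(k)U_r,\qquad
\mathcal C_{ss'}=\frac{U_-M_{m+1}-U_+M_m}{2\nu},\qquad
Q=\frac1{(2\nu)^3}\sum_{m=0}^3\binom3mU_-^m(-U_+)^{3-m}M_m . \tag{34}
$$

In $\mathcal C_{ss'}$, $m$ counts the plus signs among $s,s'$. Applying Eq. (7) to the second term of Eq. (30) gives, at fixed time,

$$
\begin{aligned}
B={}&\frac{2gI_\nu}{\pi^{3/2}}\,{\rm Im}\prod_{j=1}^3\big[c_+(k_j)U_++c_-(k_j)U_-\big]\\
&-g\sum_{\rm cyc}\sum_{s,s'}\mathcal C_{ss'}\Pi_s(k_2)\Pi_{s'}(k_3)+\frac g4Q+O\big(|g|\,k_T^{2-\Delta}\,\mathcal P\big),
\end{aligned} \tag{35}
$$

where $\mathcal P=\sum_{\rm cyc}(k_2k_3)^{-2\rho}$. The three terms are the propagated de Sitter signal, a classical local contribution and a quantum contact term. The error is uniform in the shape of the triangle (Appendix B). The whole history enters through the six numbers $U_\pm,M_0,\dots,M_3$.

**The squeezed limit.** Fix $k_1=k_2=k$, not necessarily small. By Eqs. (15), (30) and (A2), $B$ is a sum of $k_3^{-2\nu}$, $k_3^0$ and $k_3^{2\nu}$, each multiplied by a convergent power series in $k_3^2$. The exponents are fixed by inflation for every history.

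Reference [9] associates a factor $(k/k_3)^{\nu_2}$ with fields that are heavy during inflation and tachyonic afterwards. That factor multiplies Bogoliubov coefficients of the soft mode, which also depend on $k_3$. Our result shows that $\nu_2$ cancels from the exponent as $k_3\to0$.

**The folded limit.** The series (A2) is regular at $k_1=k_2+k_3$, and the coefficients $M$ are entire. No history produces a folded singularity at finite time.

### F. Evolution in the Radiation Era

At late times, the vertex in the radiation era is enhanced by $1/H^2$. There $G_k=\sin k(\tau-\tau')/(k\,a\,a')$. With $t=\tau'/\tau$ and $a\tau=1/H$,

$$
a^4(\tau')\,G_k\,d\tau'=H^{-2}\,t^3(1-t)\,j\big(k\tau(1-t)\big)\,dt . \tag{36}
$$

Combining this with Eq. (21), Appendix B shows that for all $k_T\le1$ and $\tau\ge\tau_{\rm reh}$,

$$
\boxed{\;\Big|B+\frac g{H^2}\sum_{\rm cyc}\mathcal K(k_1\tau;k_2\tau,k_3\tau)P_*(k_2)P_*(k_3)\Big|\le C\,\frac{|g|}{H^2}\big(\theta+\theta^4k_T^{-\Delta}\big)\mathcal P\;} \tag{37}
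$$

with $C$ independent of $\tau$. The kernel is

$$
\begin{aligned}
\mathcal K(z_1;z_2,z_3)&=j(z_2)j(z_3)\int_0^1dt\,t^3(1-t)\,j\big(z_1(1-t)\big)\,j(z_2t)\,j(z_3t)\\
&=j(z_2)j(z_3)\,\frac{\chi(z_1,z_2-z_3)-\chi(z_1,z_2+z_3)}{2z_2z_3},
\end{aligned} \tag{38}
$$

$$
\chi(z,b)=\frac{\cos b}{z^2-b^2}+\frac{2b\sin b-(z^2+b^2)j(z)}{(z^2-b^2)^2}.
$$

The function $\chi$ is the value at $t=1$ of the solution of $\ddot y+z^2y=t\cos bt$ with zero initial data. Its singularities at $z=\pm b$ are removable.

The kernel depends on neither $\xi$ nor the history. For modes crossing the horizon, $\theta\sim k_T/k_{\rm reh}$, and the error is of this order relative to $|g|\mathcal P/H^2$. Outside the horizon $\mathcal K\to1/20$, so the leading term is $-(g/20H^2)\sum_{\rm cyc}P_*(k_2)P_*(k_3)$.

### G. Higher Point Functions

The same universality holds at every multiplicity. Consider the classical problem

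$$
\partial_\tau^2\phi+\frac2\tau\partial_\tau\phi-\nabla^2\phi=-\frac g2a^2\phi^2,\qquad a\propto\tau . \tag{39}
$$

Take the solution that is regular at $\tau=0$, with $\phi(0,\vec x)=\phi_0(\vec x)$ a Gaussian field of spectrum $P_*$. Let $B_n^{\rm cl}$ be its connected $n$-point function at order $g^{n-2}$, and let $B_n$ be the connected tree-level in-in correlator of the theory (3).

Set $\vec k_i=\delta\,\vec q_i$ and $\tau=z/\delta$. Hold fixed $z>0$, the history and the $\vec q_i$, with no proper partial sum of the $\vec q_i$ equal to zero. Appendix C shows that, for every $n\ge3$, as $\delta\to0$,

$$
\boxed{\;B_n=B_n^{\rm cl}+O\big(\delta\cdot\delta^{-2(n-1)\rho-4(n-2)}\big)\;} \tag{40}
$$

The second factor in the error is the scaling of $(g/H^2)^{n-2}P_*^{n-1}$, which is the size of the classical diagrams when $Z\ne0$.

Reheating therefore enters all these correlators through $P_*$ alone, and hence at leading order through $Z$. The $n$-point function is enhanced by $\mathcal R^{n-1}$, together with a shift of the phase $\vartheta$ for heavy fields. The bound (29) thus controls the amplitude at every multiplicity.

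Outside the horizon, Eq. (39) has the solution

$$
\phi=\phi_0-\frac{g\phi_0^2}{40H^2}+\frac{g^2\phi_0^3}{2880H^4}+\dots,
$$

which fixes the local bispectrum and trispectrum.

## V. DISCUSSION AND OUTLOOK

Reference [9] argued that interacting correlators cannot be carried through reheating by a linear transfer function. Our results confirm this and identify the replacement. For non-conformal coupling, the late-time tree correlators on large scales follow from linear quantum evolution, summarized by $Z$, and then from nonlinear classical evolution. Quantum vertices give only subleading corrections.

This limits what those correlators can reveal. For a light field, the leading imprint of reheating is one real amplitude. For a heavy field it is an amplitude and a phase. The bispectrum and higher tree correlators add no independent information about reheating at this order. Further information lies in the corrections that decay with $\theta$, and in modes with $k\gtrsim k_{\rm reh}$. Equation (30) covers both.

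The bounds make it unnecessary to assume constant $w$ when estimating the largest signal. For $\xi<1/6$, constant histories are exactly extremal. For $\xi>1/6$, no history with $-1/3\le w\le1$ exceeds the growth exponent of kination.

Our results concern tree diagrams of a massless field on a prescribed background. They describe the full theory only while backreaction and loops are small, which requires at least $|g|\phi_{\rm rms}\ll H^2$ up to the time of observation. The error constants in Eqs. (35), (37) and (40) depend on the history, unlike the constants in Eqs. (27) and (29). We have not computed the conversion of $\phi$ into an observable isocurvature perturbation, which requires a model for its mass or decay.

## Appendix A: Evaluation of the Inflation Contribution

The inflationary part of Eq. (6) involves the integral from $x=1$ to infinity of

$$
\mathcal F(x)=x^{-4}\prod_jf^*_{k_j}=\pi^{-3/2}e^{3i\pi/4}x^{1/2}\prod_jK_\nu(ik_jx).
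$$

This function decays exponentially in the lower half plane, so the contour can be rotated to $-i\infty$. Insert a factor $x^r$. For large ${\rm Re}\,r$, Cauchy's theorem gives $\int_1^{-i\infty}=\int_0^{-i\infty}-\int_0^1$. Setting $x=-iy$ in the first term and using Eq. (14) in the second, we get

$$
\int_1^{-i\infty}\!x^r\mathcal F\,dx=\frac{(-i)^r}{\pi^{3/2}}\int_0^\infty\! dy\,y^{r+1/2}\prod_jK_\nu(k_jy)-\sum_{s_j}\tilde c_{s_1}\tilde c_{s_2}\tilde c_{s_3}\sum_n\frac{d_n(s_1\nu,s_2\nu,s_3\nu)}{r+\frac32+(s_1+s_2+s_3)\nu+2n}. \tag{A1}
$$

The left side is entire in $r$. Both terms on the right continue meromorphically, and for the admitted values of $\nu$ neither has a pole at $r=0$. We define $I_\nu$ as the continuation of the $y$ integral to $r=0$. Adding the post-inflationary integral proves Eq. (30).

To evaluate $I_\nu$, order $k_1\ge k_2\ge k_3$ and expand $K_\nu(k_3y)$ in its series. We use the following formula [16], valid for ${\rm Re}\,\sigma>2\rho$:

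$$
\begin{aligned}
D(\sigma)&=\int_0^\infty y^{\sigma-1}K_\nu(k_1y)K_\nu(k_2y)\,dy\\
&=\frac{2^{\sigma-3}}{k_1^\sigma}\Big(\frac{k_2}{k_1}\Big)^\nu\frac{\Gamma(\frac\sigma2+\nu)\Gamma(\frac\sigma2)^2\Gamma(\frac\sigma2-\nu)}{\Gamma(\sigma)}\,{}_2F_1\Big(\frac\sigma2+\nu,\frac\sigma2;\sigma;1-\frac{k_2^2}{k_1^2}\Big).
\end{aligned}
$$

Continuing in $r$ gives

$$
I_\nu=\sum_{s=\pm}\sum_{n\ge0}\frac{\Gamma(-s\nu)\,(k_3/2)^{s\nu+2n}}{2\,n!\,(1+s\nu)_n}\,D\!\left(\tfrac32+s\nu+2n\right). \tag{A2}
$$

Only finitely many terms require continuation. The rest can be summed under the integral, where they are dominated at large $y$ by a power of $y$ times $e^{-(k_1+k_2-k_3)y}$.

The $n$th term is bounded by a power of $n$ times $[k_3/(k_1+k_2)]^{2n}\le4^{-n}$. Since $k_2\ge k_1/2$, the hypergeometric argument lies in $[0,3/4]$. Both series therefore converge uniformly over all triangle shapes. For each $s$, the sum in Eq. (A2) is $k_1^{-3/2}(k_3/k_1)^{s\nu}$ times a continuous function on the compact set of shapes. Hence

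$$
|I_\nu|\le C\,k_1^{-3/2}(k_3/k_1)^{-\rho}. \tag{A3}
$$

## Appendix B: Error Estimates for the Bispectrum

Let $k_T\le1$ and $k_1\ge k_2\ge k_3$. Then $|c_s|\le Ck^{-\rho}$ and $|p_{ss'}|\le Ck^{-2\rho}$. Since $k_1\ge k_T/3$, Eq. (A3) gives

$$
|I_\nu|\,(k_1k_2k_3)^{-\rho}\le C\,k_T^{-\Delta}(k_2k_3)^{-2\rho}\le C\,k_T^{-\Delta}\mathcal P . \tag{B1}
$$

**The superhorizon limit.** The operation (31), applied to products of the $u_s$, is linear and commutes with complex conjugation. We may therefore use Eq. (7) inside it. By Eq. (16), the second term of Eq. (30) becomes a finite sum of terms. Each contains at most two factors of $p_{ss'}$, at distinct momenta, multiplied by entire functions.

At fixed time, replacing these entire functions by their values at zero momentum costs $O(k_T^2\mathcal P)$. The same replacement in the first term of Eq. (30) costs $O(k_T^{2-\Delta}\mathcal P)$, by Eq. (B1). This proves Eq. (35).

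**The radiation era.** Split the time integral at $\eta_{\rm reh}$. The earlier part is Eq. (30) with $M$ evaluated at $\eta_{\rm reh}$. By Eq. (21), the external functions $u_s$ are bounded uniformly in $\tau$. The preceding argument then bounds this part by $C|g|k_T^{-\Delta}\mathcal P$. Since $\theta^4/H^2=1/H_{\rm reh}^2$, this is the second error term in Eq. (37).

In the later part, $\theta\le t\le1$, and Eq. (21) implies

$$
F_k(\tau,\tau')=P_*(k)\,j(k\tau)\,j(k\tau t)+O(k^{-2\rho}\theta/t).
$$

By Eq. (36), this error contributes at most $C|g|H^{-2}\mathcal P\,\theta\int_0^1t^2dt$ to the classical vertex. Extending the leading integral down to $t=0$ costs $C|g|H^{-2}\mathcal P\,\theta^4$.

For the quantum vertex, $|G_k|\le\tau/(aa')$ gives

$$
\int a'^4\,|G_1G_2G_3|\,d\tau'\le\frac{\tau^4}{a^2}\int_0^1t\,dt\le\frac{C\theta^2}{H^2}.
$$

Since $\mathcal P\ge1$, these estimates prove Eq. (37).

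## Appendix C: Power Counting at Arbitrary Multiplicity

A connected tree has $n-2$ vertices. Every line carries a momentum equal to $\delta$ times a fixed nonzero vector. In this appendix, constants may also depend on $n$, $z$, $g$ and the $\vec q_i$.

We divide the time range of each vertex into four regions:

1. early inflation, $x>1/\delta$;
2. late inflation, $1<x<1/\delta$;
3. reheating;
4. the radiation era.

For vertices in regions 2–4 we use the Keldysh basis [11], in which each leg has type $r$ or $a$. Up to constant factors, an $rr$ line is $F$, and an $ra$ line is $G$ with its $a$ end at the earlier time. The $aa$ line vanishes. External points have type $r$. Classical vertices have type $rra$ and quantum vertices have type $aaa$.

Assign a weight $\mathcal A$ to each $r$ leg and $\tilde{\mathcal A}$ to each $a$ leg, as in the table below. Then, for $\eta_1\ge\eta_2$,

$$
|f_k|\le C\mathcal A,\qquad |F_k|\le C\mathcal A(\eta_1)\mathcal A(\eta_2),\qquad |G_k|\le C\mathcal A(\eta_1)\tilde{\mathcal A}(\eta_2).
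$$

These bounds follow from Eq. (16) and three facts. In region 2, $|u_-|\le Cx^\Delta$ and $|u_+|\le Cx^{3-\Delta}$. In regions 3 and 4, $|u_s|\le C$. When both ends lie in region 4, $|G_k|\le(\tau_1-\tau_2)/(a_1a_2)\le C/\tau_2$.

Dropping the time-ordering constraints, the bound on a diagram factorizes over its vertices. Using $0<\Delta\le3/2$, the vertex integrals are of the following orders.

| Region | $\mathcal A$ | $\tilde{\mathcal A}$ | Classical, $\int a^4\mathcal A^2\tilde{\mathcal A}\,d\eta$ | Quantum, $\int a^4\tilde{\mathcal A}^3d\eta$ |
|---|---|---|---|---|
| 2 | $\delta^{-\rho}x^{\Delta}$ | $\delta^{\rho}x^{3-\Delta}$ | $\delta^{-3/2}$ | $\delta^{-3/2}$ |
| 3 | $\delta^{-\rho}$ | $\delta^{\rho}$ | $\delta^{-\rho}$ | $\delta^{3\rho}$ |
| 4 | $\delta^{-\rho}$ | $\delta^{\rho}/\tau'$ | $\delta^{-\rho-4}$ | $\delta^{3\rho-2}$ |

For vertices in region 1 we keep the two branches of the in-in contour. A line from such a vertex to a later point is $W$ or $W^*$, independently of the branch of the later point. It therefore attaches there as an $r$ leg, through a mode function bounded by $C\mathcal A$.

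The remaining integral over the region-1 vertices is a pure de Sitter integral. Rotate the two branches to $x=(1\mp iy)/\delta$. Lines within one branch then decay exponentially in $|y-y'|$, and all other lines decay exponentially in the $y$ coordinates of their early ends. Every connected cluster of early vertices has a line to a later point, so the integral converges. Under the rescaling, each measure $x^{-4}dx$ gives $\delta^3$ and each leg gives $\delta^{-3/2}$. Every region-1 vertex thus contributes $\delta^{-3/2}$.

The classical vertex in region 4, of order $\delta^{-\rho-4}$, exceeds every other vertex by at least $\delta^{-2}$. Diagrams containing only this vertex are of order

$$
\delta^{-n\rho}\,\delta^{-(n-2)(\rho+4)}=\delta^{-2(n-1)\rho-4(n-2)},
$$

and all other diagrams are smaller than this scale by $O(\delta^2)$.

In the leading diagrams, replace each $F_k(\tau_1,\tau_2)$ by $P_*(k)\,j(k\tau_1)\,j(k\tau_2)$. By Eq. (21), each error term carries an extra factor $\tau_{\rm reh}/\tau'$ at a vertex or an external point, and so is smaller by $O(\delta)$. Extending the vertex integrals to $\tau'=0$ costs a relative $O(\delta^4)$.

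The resulting diagrams are the tree-level Wick contractions of the retarded iteration of Eq. (39). Their sum is $B_n^{\rm cl}$, which proves Eq. (40).
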